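\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Equal Masses and Symmetry in Central Configurations\\
of $n$ Bodies in Dimension $n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Newtonian central configurations of $n$ bodies in dimension
$n-2$, convex or not. We prove that there is a constant $K$, independent
of $n$ and of the masses, such that among any $K$ bodies of equal mass, two
are exchanged by a reflection which fixes all the other bodies. We also
give two explicit conditions on the masses which force such a reflection.
In particular, a non-planar central configuration of five bodies with four
equal masses has a plane of symmetry, whatever the fifth mass. Finally, we
show that for every $n\geq5$ a convex central configuration is not
determined by its masses and its diagonal.
\end{abstract}

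{\bf 1. Introduction.} Consider $n\geq4$ bodies with positive masses $m_i$,
total mass $M$, distinct positions $q_i$ in a Euclidean space and centre of
mass $q_G$. Put $r_{ij}=\|q_i-q_j\|$. The configuration is central if, for
some $\lambda$,
$$\sum_{k\neq i}m_k\frac{q_i-q_k}{r_{ik}^3}=\lambda(q_i-q_G),
\qquad 1\leq i\leq n.\eqno(1)$$
In dimension $n-1$ the only solution is the regular simplex. A solution of
dimension $n-2$ is called a {\sl Dziobek configuration}. The first examples
are four bodies in a plane and five bodies in space. Such a configuration
satisfies a non-trivial relation
$$\Delta_1+\cdots+\Delta_n=0,\qquad
\Delta_1q_1+\cdots+\Delta_nq_n=0,\eqno(2)$$
unique up to a factor. We call $\{i:\Delta_i>0\}$ and $\{i:\Delta_i<0\}$
its two {\sl sides}. A side with one element is a body lying in the convex
hull of the others. A side with two elements is a diagonal.

Say that two bodies are {\sl twins} if they have the same mass and are
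exchanged by a reflection in a hyperplane containing all the other bodies.
Albouy, Fu and Sun \cite{AFS} proved that the ends of a diagonal are twins
as soon as their masses are equal. They observed that their argument does
not reach larger sides, and that two equal masses are not enough in the
non-convex case. We prove that a bounded number of equal masses is always
enough.

{\bf Theorem 1.} There is an integer $K$ with the following property. For
every $n$, all positive masses and every Dziobek configuration, any $K$
bodies with the same mass include a pair of twins.

Nothing is assumed about the other masses, about convexity, or about the
places of the $K$ bodies in the configuration. The proof uses compactness
and gives no value for $K$. The next result is explicit and already applies
to five bodies.

{\bf Theorem 2.} (a) If a side of a Dziobek configuration consists of three
or more bodies, all with the same mass, then two of them are twins.
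(b) If $n\geq5$ and $n-1$ bodies of a Dziobek configuration have the same
mass, then two of them are twins. In both cases the remaining masses are
arbitrary.

{\sl Remark 1.} For $n=5$, part (b) says that a non-planar central
configuration with masses $(1,1,1,1,m)$ has a plane of symmetry for every
$m>0$. Part (a) says that a convex one with diagonal $[q_1,q_2]$, with no
four bodies coplanar and with $m_3=m_4=m_5$, has a plane of symmetry
through this diagonal, for all $m_1$ and $m_2$.

{\sl Remark 2.} Part (b) fails for $n=4$. Take the non-convex
configuration of four equal masses which has a single axis of symmetry
\cite{Al2}, and perturb the mass of one of the two bodies off the axis, as
in \cite[Remark 2]{AFS}.

When the masses take few values, Theorem 1 reduces the problem to a number
of unknowns which does not depend on $n$.

{\bf Corollary.} Suppose that the masses take at most $r$ values, and put
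$L=(K-1)r$. Every Dziobek configuration is a union of at most $L$ regular
simplices made of twins, and has at most $L(L+1)/2$ distinct mutual
distances. Up to similarity and permutation of equal masses, the set of
Dziobek configurations has at most $C(r)(n+1)^L$ connected components.

The first theorem of this kind is Albouy's \cite{Al1}, on four equal masses
in the plane. The case $n=4$ of Theorem 2(a) is due to Long and Sun
\cite{LS}. For five bodies in space, symmetry was obtained in two limits of
Theorem 2(b): by Albouy and Llibre \cite{AL} when the fifth mass is
infinite, and by Santos and Vidal \cite{SV} when it is zero. Five equal
masses are covered by the computer-assisted classification of Moczurad and
Zgliczy\'nski \cite{MZ}.

One looks for symmetry mainly in order to count solutions. Tomar \cite{To}
recently proved the conjecture of \cite{AFS} that four masses in a given
cyclic order have exactly one convex central configuration. In Section 7 we
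answer negatively the corresponding question of \cite{AFS} for $n\geq5$.
Dziobek configurations are finite in number for generic masses \cite{Mo},
and for all positive masses if $n=4$ \cite{HM} or $n=5$ \cite{LL}. We do
not settle finiteness for all $n$ and all positive masses.

{\bf 2. Dziobek's equations.} We choose the scale so that $\lambda=M$, and
put
$$\sigma(z)=(1-z)^{-2/3},\qquad z<1.$$
By \cite[Equations (10) and (13)]{AFS}, the factor in $(2)$ can be chosen
so that the numbers $x_i=\Delta_i/m_i$ satisfy
$$x_ix_j<1,\qquad r_{ij}^2=\sigma(x_ix_j)\qquad(i\neq j),\eqno(3)$$
and there is a number $t$ such that
$$t_i:=\sum_{k\neq i}\Delta_k\,\sigma(x_ix_k)=t,
\qquad 1\leq i\leq n.\eqno(4)$$
We call $x_i$ the {\sl coordinate} of body $i$. All the coordinates may be
changed in sign at once. Multiplying the masses by a common factor changes
neither the configuration nor the coordinates, so the equal masses under
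consideration will always be taken equal to $1$.

If $m_i=m_j$ and $x_i=x_j$, then $r_{ik}=r_{jk}$ for every other $k$, so
$i$ and $j$ are twins. Our task is therefore to show that equal masses
cannot have too many distinct coordinates.

{\bf Lemma 1.} For $i\neq j$ we have $x_ix_j<7/8$.

{\sl Proof.} We may assume that $x_i$ and $x_j$ are positive. Some $x_k$ is
negative. By $(3)$, $r_{ik}<1$ and $r_{jk}<1$. Hence $r_{ij}<2$ and
$x_ix_j=1-r_{ij}^{-3}<7/8$. QED

We will also need a converse. Let positive masses and a non-zero
$x\in\mathbb R^n$ satisfy $x_ix_j<1$ for $i\neq j$, $\sum\Delta_i=0$ and
$(4)$. Consider the quadratic form
$$Q(\zeta)=-\sum_{i<j}\sigma(x_ix_j)\zeta_i\zeta_j
\quad\hbox{on the hyperplane}\quad\sum\zeta_i=0.$$
By $(4)$, $\Delta$ is in its kernel. If $Q$ is positive definite on a
subspace of dimension $n-2$, then $Q(\zeta)=\|\sum\zeta_iq_i\|^2$ for a
configuration of dimension $n-2$, which satisfies $(2)$ and $(3)$. This
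configuration is central, because
$$\sum_{k\neq i}m_k(r_{ik}^{-3}-1)(q_i-q_k)
=-x_i\sum_k\Delta_k(q_i-q_k)=0.$$

{\bf 3. Equations for equal masses.} As in \cite{Al1,AFS}, we take
differences of Equations $(4)$. To estimate them we use Euler's integral
$$\sigma(z)=\int_0^1\frac{d\beta(\tau)}{1-\tau z},$$
where $\beta$ is the probability measure proportional to
$\tau^{-1/3}(1-\tau)^{-2/3}d\tau$. Its mean is $2/3$. The divided
differences of $\sigma$, with repeated arguments allowed, are
$$\sigma[z_1,z_2]=\int\frac{\tau\,d\beta}{(1-\tau z_1)(1-\tau z_2)},\qquad
\sigma[z_1,z_2,z_3]=\int\frac{\tau^2\,d\beta}{\prod_{j=1}^3(1-\tau z_j)}.$$
They are positive and increase with each argument. The equation $t_i=t_j$
reads
$$(\Delta_i-\Delta_j)\,\sigma(x_ix_j)=(x_i-x_j)
\sum_{k\neq i,j}m_kx_k^2\,\sigma[x_ix_k,x_jx_k].\eqno(5)$$
In particular $x_i\geq x_j$ implies $\Delta_i\geq\Delta_j$ (compare
\cite[Lemma 1]{AFS}). For two bodies of mass $1$ with distinct coordinates
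$u$ and $v$, Equation $(5)$ becomes
$$\sigma(uv)=\sum_km_kx_k^2\,\sigma[ux_k,vx_k],\eqno(6)$$
where $k$ runs over the $n-2$ other bodies. For three bodies of mass $1$
with distinct coordinates $u$, $v$, $w$, we get
$$\sum_km_kx_k^3\,\sigma[ux_k,vx_k,wx_k]=
\int\frac{\tau\,(u+v+w-2\tau uvw)\,d\beta}
{(1-\tau uv)(1-\tau uw)(1-\tau vw)},\eqno(7)$$
where $k$ runs over the $n-3$ other bodies. To see this, subtract $(6)$ for
the pair $(u,w)$ from $(6)$ for the pair $(u,v)$. The left side of $(7)$,
multiplied by $v-w$, is then equal to
$$\sigma(uv)-w^2\sigma[uw,vw]-\sigma(uw)+v^2\sigma[uv,vw].$$
Write this as an integral with the denominator of $(7)$. The numerator is
$$\tau u(v-w)(1-\tau vw)+\tau v^2(1-\tau uw)-\tau w^2(1-\tau uv)
=\tau(v-w)(u+v+w-2\tau uvw).$$

{\bf 4. The main lemmas.} The first lemma serves for Theorem 1 and the
other two for Theorem 2. Put $p=5/3$, $\rho=\sqrt{7/8}$ and
$$H(y)=\frac32\,\frac{d}{dy}\bigl(y\,\sigma(y^2)\bigr)
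=\frac{3+y^2}{2}\,(1-y^2)^{-p}.$$
For $(\xi,\eta)\in[0,1]^2$ define the differential operator
$${\cal L}_{\xi,\eta}=\frac{-1}{p(p+1)}
\Bigl((1-\xi+\xi y)\frac{d}{dy}+(p+1)\xi\Bigr)
\Bigl((1-\eta-\eta y)\frac{d}{dy}-p\eta\Bigr).$$
Applying the two factors in turn gives, for any real $x$,
$${\cal L}_{\xi,\eta}(1-xy)^{-p}=
\bigl(\xi+(1-\xi)x\bigr)\bigl(\eta-(1-\eta)x\bigr)(1-xy)^{-p-2}.\eqno(8)$$

{\bf Lemma 2.} There is an integer $N$ such that, for every
$(\xi,\eta)\in[0,1]^2$ and every finite non-negative measure $\mu$ on
$[-\rho,\rho]$, the function
$$\int(1-xy)^{-p-2}d\mu(x)-{\cal L}_{\xi,\eta}H(y)$$
has at most $N$ zeros in $[-\rho,\rho]$.

{\sl Proof.} Write this function as $R-T$, with $T={\cal L}_{\xi,\eta}H$.
The function $T$ is holomorphic in the unit disc and polynomial in
$(\xi,\eta)$. We claim that it never extends holomorphically to a
neighbourhood of $y=1$.

Near this point $T$ is the product of $(1-y)^{-11/3}$ and a holomorphic
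function. As $11/3$ is not an integer, an extension can exist only if
$T\equiv0$. Then $H$ solves a linear differential equation of order two
with polynomial coefficients, the leading one being
$(1-\xi+\xi y)(1-\eta-\eta y)$. Since $H$ is unbounded at $1$ and at $-1$,
this coefficient vanishes at both points, so $\xi=\eta=1/2$. By $(8)$, the
solutions are then the combinations of $(1-y)^{-p}$ and $(1+y)^{-p}$. The
even ones are proportional to $1+\frac{20}{9}y^2+\cdots$, whereas $H$ is
proportional to $1+2y^2+\cdots$. This proves the claim.

Suppose now that the number of zeros of a sequence $R_j-T_j$ tends to
infinity. At a zero $y_j\in[-\rho,\rho]$ we have
$$2^{-p-2}\mu_j([-\rho,\rho])\leq R_j(y_j)=T_j(y_j),$$
so the total masses of the $\mu_j$ are bounded. The $R_j$ are therefore
locally uniformly bounded in the disc $|y|<1/\rho$, whose radius is larger
than $1$. After extracting a subsequence, $R_j$ converges to a function $R$
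holomorphic in this disc, and $(\xi_j,\eta_j)$ converges to some
$(\xi,\eta)$. Thus $R_j-T_j$ converges locally uniformly in the unit disc
to $R-{\cal L}_{\xi,\eta}H$. By the claim, this limit is not identically
zero. By Hurwitz's theorem, the number of zeros of $R_j-T_j$ in
$|y|\leq\rho$ stays bounded, a contradiction. QED

{\bf Lemma 3.} If three bodies of mass $1$ have coordinates $0\leq u<v<w$,
then some fourth body has a coordinate greater than $u$.

{\sl Proof.} Suppose that all the other coordinates are at most $u$. Note
that $u<1$, since $u^2<vw<1$. For $0<x\leq u$, the integral formulas give
$$x\,\sigma[ux,vx,wx]\leq\frac{x}{1-ux}\,\sigma[vx,wx]
\leq\frac{u}{1-u^2}\,\sigma[vx,wx].$$
The inequality between the two extreme terms is obvious for $x\leq0$. By
$(6)$ for the pair $(v,w)$, the left side of $(7)$ is therefore at most
$$\frac{u}{1-u^2}\,\sigma(vw).\eqno(9)$$
On the right side we write
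$u+v+w-2\tau uvw=u+v(1-\tau uw)+w(1-\tau uv)$. Hence
$$\frac{u+v+w-2\tau uvw}{(1-\tau uv)(1-\tau uw)}
>\frac{u}{(1-\tau u^2)^2}+2u.$$
The functions $\tau(1-\tau u^2)^{-2}+2\tau$ and $(1-\tau vw)^{-1}$ both
increase with $\tau$. By Chebyshev's inequality, the integral of their
product is at least the product of their integrals. So the right side of
$(7)$ is strictly greater than
$$u\Bigl(\sigma'(u^2)+\frac43\Bigr)\sigma(vw).$$
With $Z=1/(1-u^2)$, the inequality of the means gives
$$\sigma'(u^2)+\frac43=\frac23Z^{5/3}+\frac43
>\frac35Z^{5/3}+\frac25\geq Z.$$
Thus the right side of $(7)$ exceeds $(9)$, a contradiction. QED

{\bf Lemma 4.} Suppose that exactly one body has a negative coordinate, and
that its mass is $1$. Then no three bodies of mass $1$ have distinct
positive coordinates.

{\sl Proof.} Let $-a$ be the negative coordinate, and suppose that
$0<u<v<w$ are coordinates of bodies of mass $1$. By Lemma 3, a fifth body
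$l$ has $x_l>u$. By $(5)$, $\Delta_l\geq u$. From $\sum\Delta_i=0$ we get
$$a\geq u+v+w+\Delta_l>2(u+v).$$
Apply $(7)$ to the triple $(-a,u,v)$. The left side is positive, so
$u+v-a+2\tau auv>0$ for some $\tau\leq1$. Hence $2auv>a-u-v>a/2$, that is,
$$z:=uv>\frac14.$$
Since $v^2<vw<1$, the number $W=(u+v)^2$ satisfies $1<W<4$.

Now apply $(6)$ to the pair $(u,v)$, keeping only three terms. The body
with coordinate $w$ and the body $l$ contribute together at least
$$v^2\sigma[uv,v^2]+u^2\sigma[u^2,uv]=
\int\frac{\tau}{1-\tau z}\Bigl(\frac{v^2}{1-\tau v^2}
+\frac{u^2}{1-\tau u^2}\Bigr)d\beta\geq2z\,\sigma'(z),$$
where we used $u^{2j}+v^{2j}\geq2z^j$ for all $j\geq1$. The body with
coordinate $-a$ contributes
$$\int\frac{\tau a^2\,d\beta}{(1+\tau au)(1+\tau av)}.$$
This increases with $a$. For $a=2(u+v)$ the denominator is at most
$(1+\tau W)^2$. So this contribution is at least
$4W\sigma'(-W)=\frac83W(1+W)^{-5/3}$, and $(6)$ gives
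$$\sigma(z)-2z\,\sigma'(z)\geq\frac83\,W(1+W)^{-5/3}.$$
The left side decreases for $0<z<1$. It is thus less than its value at
$z=1/4$, which is $\frac5{12}(4/3)^{5/3}<0.68$. The right side increases up
to $W=3/2$ and decreases afterwards. It exceeds $0.83$ at $W=1$ and $0.72$
at $W=4$. This is a contradiction. QED

{\bf 5. Proof of Theorem 1.} Let $-X<0$ be the smallest coordinate and
$Y>0$ the largest. Choose one body with each of these two coordinates, and
call the $n-2$ others {\sl inner}. By Lemma 1, the coordinate of an inner
body lies in the interval
$$J=\{y:\ |y|\leq\rho,\quad Yy\leq7/8,\quad -Xy\leq7/8\}.$$
For instance, if $x_i\geq0$ then $x_i^2\leq Yx_i<7/8$. For $y\in J$ we have
$x_ky\leq7/8$ for every $k$, so the function
$$\Phi(y)=\sum_{k=1}^n\Delta_k\,\sigma(x_ky)-y\,\sigma(y^2)-t$$
is smooth on $J$. By $(4)$, it vanishes at the coordinate of each inner
body of mass $1$. Its derivative is given by
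$$\frac32\,\Phi'(y)=\sum_{k=1}^nm_kx_k^2(1-x_ky)^{-p}-H(y).$$

We have no control on the two terms coming from $-X$ and $Y$. We remove
them by Rolle's theorem, as in Laguerre's proof of Descartes' rule. Put
$\xi=X/(1+X)$ and $\eta=Y/(1+Y)$. Up to positive constants, the two factors
of ${\cal L}_{\xi,\eta}$ are
$$f\mapsto(1+Xy)^{-p}\bigl((1+Xy)^{p+1}f\bigr)',\qquad
f\mapsto(1-Yy)^{1-p}\bigl((1-Yy)^{p}f\bigr)'.$$
As $1+Xy$ and $1-Yy$ are positive on $J$, each factor lowers the number of
distinct zeros in $J$ by at most one. By $(8)$,
$$\frac32\,{\cal L}_{\xi,\eta}\Phi'=
\sum_km_kx_k^2\,\frac{(X+x_k)(Y-x_k)}{(1+X)(1+Y)}\,(1-x_ky)^{-p-2}
-{\cal L}_{\xi,\eta}H.$$
Only inner bodies contribute to this sum. They have $|x_k|\leq\rho$, and
their coefficients are non-negative. By Lemma 2 this function has at most
$N$ zeros in $J$, so $\Phi$ has at most $N+3$.

Take $K=N+6$. Among $K$ bodies of mass $1$, at least $N+4$ are inner. Two
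of these have the same coordinate, and they are twins. QED

{\sl Proof of the Corollary.} Group the bodies into classes according to
the pair $(m_i,x_i)$. We have just seen that each value of the mass gives
at most $K-1$ classes. By $(3)$, a mutual distance depends only on the
classes of the two bodies. This proves the first assertion.

Up to permutation of equal masses, there are at most $(n+1)^L$ ways to
form the classes. Fix one of them. The form $Q$ is the orthogonal sum of
two forms. The first acts on the vectors with zero sum in each class and is
positive definite. The second acts on the vectors which are constant on
each class, and has fewer than $L$ variables. By Section 2, the coordinates
of the classes which give a Dziobek configuration thus form a fibre of one
of finitely many semi-algebraic families. These families depend only on
$L$, the sizes and masses of the classes being their parameters. In a
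semi-algebraic family the number of connected components of the fibres is
bounded \cite[Section 9.3]{BCR}. The configuration depends continuously on
the coordinates, and the bound follows. QED

{\bf 6. Proof of Theorem 2.} (a) We may assume that the side is the
positive one. Take three of its bodies with the largest coordinates. By
Lemma 3 these coordinates are not all distinct.

(b) Suppose that $n-1\geq4$ bodies of mass $1$ have distinct coordinates.
Choose the sign so that the remaining body has a coordinate $\leq0$. Let
$u<v<w$ be the three largest of the $n-1$ distinct coordinates.

If $u\geq0$, we contradict Lemma 3.

If $u<0\leq v$, all the other coordinates are $\leq0$ and at least one is
negative. So the left side of $(7)$ is negative. But $\sum\Delta_i=0$ gives
$u+v+w>0$, and $uvw\leq0$, so the right side is positive.

If $v<0$, then $w$ is the only positive coordinate. Change all the signs.
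Now exactly one body has a negative coordinate, and its mass is $1$. There
are $n-2\geq3$ bodies of mass $1$ with distinct positive coordinates. This
contradicts Lemma 4. QED

{\bf 7. Non-uniqueness in higher dimension.} Theorem 2(a) does not say that
all the bodies of the side are twins. They need not be, and this answers
the question of uniqueness left open in \cite[Section 7]{AFS}. We count
labelled configurations up to similarity, reflections included. We say that
a configuration is convex with diagonal $[q_1,q_2]$ if its sides are
$\{1,2\}$ and $\{3,\dots,n\}$.

{\bf Theorem 3.} (a) For every $n\geq5$, some masses $(m,m,1,\dots,1)$ have
at least $\binom{n-2}{2}+1$ convex Dziobek configurations with diagonal
$[q_1,q_2]$. Two of them remain distinct when the labels are forgotten.
(b) For every $n\geq6$, some masses $(m,m,m',m',1,\dots,1)$ have at least
$\binom{n-4}{\lfloor(n-4)/2\rfloor}$ such configurations.

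{\sl Proof.} Put
$$f(a,b)=\sigma(a^2)-2\sigma(-ab),\qquad g(a,b)=\sigma(b^2)-2\sigma(-ab).$$
These functions vanish at a point $a=b=a_0\in\,]0,1[$. Their Jacobian
matrix there is strictly diagonally dominant, hence invertible.

The coordinates $(-a_0,-a_0,a_0,a_0,0,\dots,0)$ describe a square whose
edges are shorter than $1$ and a regular simplex of $n-4$ vertices with
unit edges, all the distances from the square to the simplex being $1$.
Both squared circumradii are less than $1/2$. We realise these distances by
placing the two figures in orthogonal subspaces and separating their
centres in one more orthogonal direction. The dimension is
$2+(n-5)+1=n-2$. So for these coordinates, and for all nearby ones, $Q$ is
positive definite on a subspace of dimension $n-2$. By Section 2, it
remains to solve $(4)$ and $\sum\Delta_i=0$.

We take $x_1=x_2=-a$, $x_3=x_4=b$ and $\Delta_3=\Delta_4=c$. The bodies
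$5,\dots,n$ have mass $1$ and coordinates proportional to a small parameter
$\epsilon$. We define $\Delta_1=\Delta_2$ by $\sum\Delta_i=0$. At
$\epsilon=0$,
$$t_1=-c\,f(a,b),\qquad t_3=c\,g(a,b),\qquad t_5=0.$$

For (a), take $c=b$ and $x_5=\cdots=x_n=\epsilon$. The implicit function
theorem solves $t_1=t_3=t_5$ for $(a,b)$. For small $\epsilon>0$ we obtain
a convex configuration with diagonal $[q_1,q_2]$, with $m=-\Delta_1/a$ and
$b\neq\epsilon$. Any two of the $n-2$ bodies of mass $1$ may receive the
coordinate $b$, which gives $\binom{n-2}{2}$ configurations.

For the same masses, now take $x_1=x_2=-a$ and
$x_3=\cdots=x_n=b=2ma/(n-2)$. Then
$$t_1-t_3=4ma\,\sigma(-ab)-ma\,\sigma(a^2)-(n-3)b\,\sigma(b^2)$$
is positive for small $a>0$ and tends to $-\infty$ as $\max(a,b)\to1$, so
it has a zero. The form $Q$ is positive definite on the vectors with zero
sum on each side, a subspace of dimension $n-2$. This gives one more
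configuration. It differs from the previous ones even without labels,
since its larger side is a regular simplex.

For (b), give the coordinate $\epsilon$ to $\lfloor(n-4)/2\rfloor$ of the
bodies $5,\dots,n$, body $5$ among them, and $2\epsilon$ to the others. The
unknowns are $(a,b,c)$. The equations are $t_1=t_3=t_5$, together with
$(6)$ for a pair with coordinates $\epsilon$ and $2\epsilon$. At
$\epsilon=0$ this last equation reads $1=\frac43c(a+b)$. The Jacobian
matrix at $a=b=a_0$, $c=3/(8a_0)$ is block triangular and invertible. We
obtain a solution for small $\epsilon>0$, and permuting the bodies
$5,\dots,n$ gives the stated number. QED

We do not know the smallest $K$ in Theorem 1. By Remark 2 it is at least
$4$. Our proof does not use Equations $(4)$ for the two extreme bodies, and
one should probably take them into account in order to find the best value.

\end{document}
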